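# A short proof of Aval's basis theorem for hook Garsia–Haiman modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aval constructed $n!$ monomial derivatives of the determinant $\Delta_\mu$ that form a basis of the Garsia–Haiman module $M_\mu$ when $\mu$ is a hook. He also found generators for the annihilator of $\Delta_\mu$. We give a short, self-contained proof of both results. The main step shows that Aval's monomials are the lexicographic leading monomials of explicit elements of $M_\mu$, and it needs only the expansion of $\Delta_\mu$ along its first row.

## 1. Introduction

### The theorem

Let $K,L\ge 0$, $n=K+L+1$ and $R=\mathbb Q[x_1,y_1,\dots,x_n,y_n]$. For $f,g\in R$ write $f\circ g=f(\partial_{x_1},\partial_{y_1},\dots,\partial_{x_n},\partial_{y_n})\,g$. The determinant of the hook $\mu=(K+1,1^L)$ is
$$\Delta=\Delta_{K,L}=\det\big(1,\ y_i,\dots,y_i^K,\ x_i,\dots,x_i^L\big)_{1\le i\le n}.$$
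Put $M=M_{K,L}=R\circ\Delta$ and $I=\{f\in R: f\circ\Delta=0\}$, so that $M\cong R/I$. Let $J=J_{K,L}$ be the ideal generated by

- the monomials $x_iy_i$;
- all products of $L+1$ distinct $x$-variables, and all products of $K+1$ distinct $y$-variables;
- the elementary symmetric polynomials $e_k(x_1,\dots,x_n)$ and $e_k(y_1,\dots,y_n)$ for $1\le k\le n$.

Aval uses the complete symmetric polynomials $h_k$ in place of the $e_k$. They generate the same ideal.

A *$(K,L)$-drawing* is a row of columns in places $1,\dots,n-1$. It has $L$ *$x$-columns*, of sizes $L,\dots,1$ from left to right. These are interleaved in any way with $K$ *$y$-columns*, of sizes $K,\dots,1$ from left to right. A column of size $s$ carries a number $c\in\{0,\dots,s\}$ of crosses. It is *empty* if $c=0$, *full* if $c=s$, and *plain* in either case. In particular, the last $x$-column is always plain. There is one constraint.

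> **Rule.** A $y$-column and the first plain $x$-column to its right, if there is one, are not both empty and not both full.

The monomial $m_D$ of a drawing $D$ has a factor $x_i^c$ for each $x$-column, and $y_i^c$ for each $y$-column, where $i$ is the place of the column and $c$ its number of crosses.

**Theorem (Aval [4, 5]).** *There are $n!$ drawings, the derivatives $m_D\circ\Delta$ form a basis of $M$, and $I=J$.*

This comprises the enumeration and Theorems 1, 2 and 3 of [4]. The last section of [4] treats a separate question, the part of $x$-degree zero for other shapes, which we do not consider.

### Previous work

The complete original proof is in [5]. It counts drawings by the Chu–Vandermonde identity. It proves spanning by deriving four families of relations and then straightening monomials in six cases. It proves independence by showing that a "son" relation on drawings has no cycles. That step takes a notion of completeness along chains of drawings, five lemmas and a further case analysis.

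The equality $\dim M=n!$ has other proofs. Garsia and Haiman [8] proved it for hooks using orbit harmonics and their "kicking" process. Adin, Remmel and Roichman [1] extended that method to a family of bases and reproved $I=J$. Allen [2] constructed bitableau bases. Haiman [10] proved the $n!$ theorem for all shapes, and Griffeth [9] has recently given another proof.

These works do not treat Aval's basis. Quoting the dimension from them removes one of the two halves of Aval's proof, but leaves the other. I know of no other proof that his family is a basis.

### What is new

The new result is Proposition 3. It gives an explicit product $f_D$ such that $f_D\circ\Delta$ has leading monomial $m_D$. Independence follows at once, and the Rule turns out to describe exactly the leading monomials of $M$. A short upper bound on $\dim R/J$ then gives spanning and $I=J$ together.

The proof needs no straightening, chains of drawings, orbit harmonics or representation theory, and it assumes no case of the $n!$ theorem. It occupies Sections 2–5. Section 6 gives a by-product: an explicit basis for the intersection of two adjacent hook modules.

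The supporting lemmas are known in substance, and we prove each of them.

- Lemmas 1 and 2 appear in [5].
- The product $f_D$ modifies the monomial that Aval attaches to the uncrossed cells of $D$.
- Leading-monomial arguments are classical for the Vandermonde determinant, and Aval uses one in $x$-degree zero.
- The filtration in Lemma 4 is essentially that of [1], which builds on [8]. We present it as a lexicographic shelling. The underlying complex is a Bier sphere; compare [7].

## 2. Drawings

When $L\ge1$, say that a drawing has *empty type* or *full type* according as its first plain $x$-column is empty or full. We need one observation.

$(*)$ *A drawing of full type never has the same monomial as a drawing with fewer $x$-columns.*

Indeed, suppose that its first plain $x$-column is the $j$-th of its $L$ $x$-columns. The first $j$ $x$-columns are then nonempty, so the $j$-th nonzero $x$-exponent of its monomial is $L-j+1$. In a drawing with fewer than $L$ $x$-columns, a $j$-th nonempty $x$-column has size at most $L-j$.

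For $n\ge2$, let $D'$ be $D$ with its first column deleted. The Rule only looks to the right, so $D'$ is a $(K,L-1)$-drawing or a $(K-1,L)$-drawing. We keep the numbering of the places, so the variables belonging to $D'$ have indices $2,\dots,n$.

**Lemma 1.** *There are $n!$ drawings, and their monomials are distinct.*

*Proof.* We use induction on $n$, the case $n=1$ being trivial.

If $L\ge1$, an $x$-column can be put in front of any $(K,L-1)$-drawing in $L+1$ ways. A $y$-column can be put in front of any $(K-1,L)$-drawing in $K$ ways, since the Rule forbids exactly one of $c=0$ and $c=K$. If $L=0$, the first column is a $y$-column and all $K+1$ values of $c$ are allowed. In both cases there are $n\cdot(n-1)!$ drawings.

Suppose that $m_D=m_E$. If the first columns of $D$ and $E$ are of the same kind, they are equal, and $D'=E'$ by induction. Otherwise, say $D$ starts with a $y$-column and $E$ with an $x$-column. Both columns must be empty, so $D'$ has full type by the Rule. But $E'$ has the same monomial as $D'$ and fewer $x$-columns, contradicting $(*)$. ∎

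## 3. Leading monomials

**Lemma 2.** $J\subseteq I$.

*Proof.* In each monomial $\prod x_i^{a_i}y_i^{b_i}$ of $\Delta$, the pairs $(a_i,b_i)$ run through the $n$ cells
$$(0,0),(0,1),\dots,(0,K),(1,0),\dots,(L,0)$$
of the hook. So the monomial generators of $J$ kill $\Delta$.

Let $e$ be one of the symmetric generators. Then $e\circ\Delta$ is alternating under permutations of the indices, so each of its monomials has $n$ distinct pairs $(a_i,b_i)$. Differentiation keeps these pairs in the hook, so they fill it. Such a monomial would have the same degree as $\Delta$. Hence $e\circ\Delta=0$. ∎

The identity $e_k(x_1,\dots,x_n)=e_k(x_2,\dots,x_n)+x_1e_{k-1}(x_2,\dots,x_n)$ gives, by induction on $k$,
$$e_k(x_2,\dots,x_n)\equiv(-x_1)^k \pmod{e_1(x_1,\dots,x_n),\dots,e_n(x_1,\dots,x_n)}. \tag{1}$$

Define $f_D$ as a product over the columns of $D$. The column in place $i$, with size $s$ and $c$ crosses, contributes
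$$\begin{cases} y_i^{\,s-c} & \text{if it is a $y$-column},\\ x_i^{\,s-c} & \text{if it is a nonempty $x$-column},\\ e_s(x_{i+1},\dots,x_n) & \text{if it is an empty $x$-column}.\end{cases}$$
The third line is chosen to ensure the following.

$(**)$ *If $D$ has empty type, every monomial of $f_D$ involves at least $L$ distinct $x$-variables.*

Indeed, let the first plain $x$-column be the $j$-th $x$-column. Each of the $j-1$ earlier $x$-columns contributes a positive power of its own variable. The $j$-th contributes $e_{L-j+1}$ in later variables.

Order monomials lexicographically with $x_1>y_1>x_2>y_2>\dots>x_n>y_n$.

**Proposition 3.** *For every drawing $D$, the polynomial $g_D=f_D\circ\Delta$ is nonzero and has leading monomial $m_D$.*

*Proof.* We use induction on $n$. For $n=1$ we have $\Delta=f_D=m_D=1$. For $n\ge2$, expand along the first row:
$$\Delta=\sum_{a=1}^{L}x_1^aA_a+\sum_{b=0}^{K}y_1^bB_b. \tag{2}$$
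The cofactors involve only the variables with indices $2,\dots,n$. In those variables, $A_L=\pm\Delta_{K,L-1}$ if $L\ge1$, and $B_K=\pm\Delta_{K-1,L}$ if $K\ge1$. Let $c$ be the number of crosses in the first column of $D$.

*Suppose the first column is an $x$-column.* Then $f_D\equiv\pm x_1^{L-c}f_{D'}\pmod J$, by definition if $c>0$ and by (1) if $c=0$. By Lemma 2,
$$g_D=\pm\frac{L!}{c!}\,x_1^c\,(f_{D'}\circ A_L)+(\text{terms of lower degree in }x_1).$$
By induction, the leading monomial is $x_1^cm_{D'}=m_D$.

*Suppose the first column is a $y$-column.* Then $f_D=y_1^{K-c}f_{D'}$. We claim that $f_D$ kills the first sum in (2). This is clear if $L=0$ or $c<K$. Otherwise the first column is full, so $D'$ has empty type by the Rule. By $(**)$, each monomial of $f_{D'}$ involves at least $L$ distinct $x$-variables. Each monomial of $A_a$ involves only $L-1$, which proves the claim. Therefore
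$$g_D=\frac{K!}{c!}\,y_1^c\,(f_{D'}\circ B_K)+(\text{terms free of $x_1$ and of lower degree in }y_1).$$
By induction, the leading monomial is $y_1^cm_{D'}=m_D$. ∎

**Example.** Let $K=1$ and $L=2$. Let $D$ consist of a full $y$-column, an empty $x$-column and a full $x$-column, in that order. Then
$$m_D=y_1x_3,\qquad f_D=x_3x_4,\qquad g_D=2(y_1-y_2)(x_3-x_4).$$
Aval's monomial of uncrossed cells is $x_2^2$. The leading monomial of $x_2^2\circ\Delta$ is $x_1y_3\ne m_D$, which shows why empty $x$-columns need a different factor.

## 4. The upper bound

**Lemma 4.** $\dim R/J\le n!$.

*Proof.* First, the algebra $C_r=\mathbb Q[t_1,\dots,t_r]/(e_1,\dots,e_r)$ has dimension at most $r!$. Indeed, $t_1^r=0$ in $C_r$ by (1) with $k=n=r$. Each quotient $t_1^aC_r/t_1^{a+1}C_r$ is a cyclic module over $C_r/(t_1)\cong C_{r-1}$. So $\dim C_r\le r\dim C_{r-1}$, and $C_0=\mathbb Q$.

Now consider the $n!/(K!\,L!)$ words $w$ with $L$ letters $\mathsf x$, one letter $\mathsf o$ and $K$ letters $\mathsf y$. Order them lexicographically with $\mathsf x<\mathsf o<\mathsf y$. Put
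$$V_w=\{x_i:w_i=\mathsf x\}\cup\{y_i:w_i=\mathsf y\}.$$
For a monomial $m$, let $\omega(m)$ be the least word $w$ such that $m\in\mathbb Q[V_w]$. If there is no such word, put $\omega(m)=\infty$. In that case $m$ is divisible by a monomial generator of $J$.

If $\omega(m)\ne\infty$, the variables of $m$ prescribe some of its letters, and the remaining letters appear in the order $\mathsf x\cdots\mathsf x\,\mathsf o\,\mathsf y\cdots\mathsf y$. Hence
$$\omega(m)=w\iff m\in r_w\,\mathbb Q[V_w], \tag{3}$$
where $r_w$ is the product of the $x_i\in V_w$ whose places are to the right of the letter $\mathsf o$ and the $y_i\in V_w$ whose places are to its left.

Let $F_{\ge w}$ and $F_{>w}$ be the spans of the monomials with $\omega(m)\ge w$ and $\omega(m)>w$, respectively. They are ideals, because $\omega(mm')\ge\omega(m)$. By (3), the module $F_{\ge w}/F_{>w}$ is generated by $r_w$ and is killed by every variable outside $V_w$.

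The images of these ideals form a chain from $R/J$ down to $0$, with one step for each word $w$. The quotient at that step is a cyclic module killed by $J$ and by the variables outside $V_w$. It is therefore a quotient of $C_L\otimes C_K$, and has dimension at most $L!\,K!$. Summing over the words gives $\dim R/J\le n!$. ∎

## 5. Proof of the theorem

By Lemma 1, the $m_D$ are $n!$ distinct monomials. Let $p$ be a nonzero linear combination of them, and let $m_D$ be the smallest monomial occurring in $p$.

Every monomial of $p$ is at least $m_D$. By Proposition 3, every monomial of $g_D$ is at most $m_D$. So a monomial of $p$ divides a monomial of $g_D$ only when both equal $m_D$. It follows that
$$f_D\circ(p\circ\Delta)=p\circ g_D$$
is a nonzero constant, and therefore $p\circ\Delta\neq0$.

Thus the $n!$ derivatives $m_D\circ\Delta$ are linearly independent. With Lemmas 2 and 4 we obtain
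$$n!\le\dim M=\dim R/I\le\dim R/J\le n!.$$
Equality holds throughout, so these derivatives form a basis of $M$ and $I=J$. ∎

The $g_D$ have distinct leading monomials, so they form a second basis of $M$. In particular, **the leading monomials of the nonzero elements of $M$ are exactly Aval's monomials $m_D$.**

## 6. A by-product

The intersection of two adjacent hook modules is known to have dimension $n!/2$; see Bergeron and Hamel [6] and Armon [3]. Armon works with quotient rings, and remarks that his basis does not immediately give one for the intersection of the spaces of derivatives. The basis $(g_D)$ restricts to such a basis.

**Corollary 5.** *Let $L\ge1$. The $g_D$, for the $(K,L)$-drawings $D$ of empty type, form a basis of $M_{K,L}\cap M_{K+1,L-1}$. There are $n!/2$ of them.*

*Proof.* The pairing $(f,g)\mapsto(f\circ g)(0)$ is nondegenerate in each degree, and $I=M^\perp$. Hence $M$ consists of the polynomials killed by $I=J$, and the same holds for $(K+1,L-1)$. All generators of $J_{K+1,L-1}$ lie in $J_{K,L}$, apart from the products $x_S=\prod_{i\in S}x_i$ with $|S|=L$. So $g_D$ lies in $M_{K+1,L-1}$ as soon as every such $x_S$ kills it.

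Let $|S|=|T|=L$. If $S\ne T$, then $x_Sx_T\in J$. Consequently $x_S^2\equiv x_S\,e_L(x_1,\dots,x_n)\equiv0\pmod J$ as well. If $D$ has empty type, $(**)$ now gives $x_Sf_D\in J$. Thus $x_S\circ g_D=0$, and $g_D$ lies in the intersection.

Conversely, the leading monomial of a nonzero element of the intersection belongs both to a $(K,L)$-drawing and to a $(K+1,L-1)$-drawing. By $(*)$, the first of these has empty type. So the dimension of the intersection is at most the number of drawings of empty type, and the stated $g_D$ form a basis.

Finally, replacing $c$ by $s-c$ in every column (Aval's flip) preserves the Rule and exchanges the two types. Hence each type has $n!/2$ drawings. ∎
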